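# Optimal Growth and Revealed Impatience

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which dynamics can be optimal in a concave growth model with a given discount factor $\delta$. For one-sector models satisfying a regularity condition, we characterize the optimal policy functions, up to a change of coordinates, by the convergence of a single series. We then find the exact range of discount factors compatible with a cycle of any period and any shape. Finally, with $n$ capital goods, we prove that entropy on an interior invariant set of dimension $d$ is at most $\frac{nd}{n+d}\log\frac1\delta$, and that this is best possible for every $n$, $d$ and $\delta$. This is the sharp form of the Montrucchio–Sorger inequality.

## 1 Introduction

An economy with convex technology, concave preferences and no shocks can fluctuate forever along its optimal path. Boldrin and Montrucchio (1986) showed that any smooth law of motion is optimal in some such economy, provided that the future is discounted heavily enough. The content of optimal growth theory therefore lies in a trade-off between complexity and patience. This raises two questions: which dynamics can be optimal at a given discount factor, and how much impatience do observed fluctuations reveal?

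We study these questions for an analyst who sees how the state of an economy evolves but does not know its technology or preferences. She conjectures that the dynamics solve a concave dynamic program, and wants the set of discount factors consistent with that conjecture.

Our first result concerns one capital good, observed through an unknown increasing index. A continuous law of motion $f$ is generated by a regular model with discount factor $\delta$ if and only if
$$\sum_{k\ge0}\delta^{k/2}\,\#f^{-k}(y)<\infty$$
for uncountably many states $y$ in every interval. Discounting thus limits the number of histories that can lead to a given state, and imposes no other qualitative restriction.

We next suppose that the analyst sees only a cycle. In any one-sector model, regular or not, a cycle reveals exactly that $\delta<r^{-2}$, where $r$ is the spectral radius of a matrix of zeros and ones read off from the order of the observations. This yields the exact threshold for every period. For instance, period five is possible if and only if $\delta<0.4369\ldots$

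Our main result allows $n$ capital goods. On an interior invariant set of dimension $d$, the topological entropy $\kappa$ of the optimal policy satisfies
$$\kappa\left(\frac1d+\frac1n\right)\le\log\frac1\delta ,$$
and no smaller bound on $\kappa$ is valid. No differentiability or curvature bound is assumed.

The mechanism is easiest to see with one good. Take two optimal paths, and multiply the difference in their stocks by the difference in their shadow prices. Optimality lets this product grow by at most a factor $1/\delta$ per period. Now suppose that $N$ paths become distinguishable within $T$ periods. Their initial stocks lie in a bounded interval, and so do their initial prices, in the opposite order. Some pair therefore starts with a product of order $N^{-2}$ or less, which forces $N\lesssim\delta^{-T/2}$. With several goods, stocks and prices can be close in different directions at different scales, and most of our work goes into handling this.

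**Related Literature.** Sorger (1992, 1994) showed that complicated optimal paths require heavy discounting, and Montrucchio (1994) studied the question for strongly concave problems. Mitra (1996) and Nishimura and Yano (1996) found the exact threshold $(3-\sqrt5)/2$ for period three. Montrucchio and Sorger (1996) proved that $\kappa\le d\log(1/\delta)$. Mitra (1998) extended their inequality in the one-sector case and used it to bound the discount factor for other periods. Sorger (2009) surveys and refines the one-sector restrictions. Our inequality is strictly stronger than that of Montrucchio and Sorger for every $d>0$. To our knowledge, neither its sharp constant nor the exact thresholds for general cycles were known.

Closest to our first result are Mitra and Sorger (1999a). They give conditions on a *pair* of functions to be the policy and value function of a model, and they rationalize every Lipschitz map. Mitra and Sorger (1999b) derive exact restrictions for the tent and logistic maps. Our basic inequality comes from this literature, and our construction of return functions adapts theirs. We eliminate the unknown value function, which leaves a test on the dynamics alone.

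Several techniques come from elsewhere. The change of coordinates in our sufficiency proof adapts a construction of Bobok and Roth (2019). We smooth the value function using the self-concordance of log-Laplace transforms (Bubeck and Eldan, 2019). Dividing entropy among directions is an idea of Ledrappier and Young (1985), and summing conditional entropies across scales is in the spirit of Hochman and Shmerkin (2012).

## 2 Model

The state space $X\subset\mathbb R^n$ is compact and convex, with nonempty interior. A **model** consists of a discount factor $\delta\in(0,1)$, a technology $\Omega\subset X\times X$ and a return function $u:\Omega\to\mathbb R$ such that:

1. **Convexity.** $\Omega$ is closed and convex, and the correspondence $x\mapsto\{y:(x,y)\in\Omega\}$ is continuous with nonempty values.
2. **Concavity.** $u$ is continuous and concave, and is strictly concave along any segment on which $x$ varies.

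The value function $V$ is the unique continuous solution of
$$V(x)=\max_{y:(x,y)\in\Omega}\{u(x,y)+\delta V(y)\}.$$
It is strictly concave, so the maximizer $h(x)$ is unique and continuous (Stokey and Lucas, 1989). We call $h$ the **policy function**, and write $W:=-V$.

A one-sector model ($n=1$) **rationalizes** a continuous map $f:[0,1]\to[0,1]$ if $h\circ Z=Z\circ f$ for some increasing homeomorphism $Z:[0,1]\to X$. The map $Z$ converts the analyst's index into units of capital.

A one-sector model is **regular** if $V$ is Hölder continuous and $u(x,y)+G(x)$ is concave for some strictly convex $G$ with Lipschitz derivative. The first requirement allows Inada conditions of power type. The second is weaker than strong concavity in $x$, which is the case $G(x)=cx^2$. Only Theorem 1 assumes regularity.

We write $\kappa(\cdot)$ for topological entropy and $\dim$ for upper box dimension.

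## 3 Rationalizability

All of our restrictions follow from one inequality. For $x,x'\in X$ and $t\in[0,1]$, let $x_t:=(1-t)x+tx'$ and define
$$\varphi_{x,x'}(t):=V(x_t)-(1-t)V(x)-tV(x'),\qquad \sigma(x,x'):=\varphi'_{x,x'}(0^+)-\varphi'_{x,x'}(1^-).$$
The number $\sigma\in[0,\infty]$ is the product of stock and price differences described in the introduction. By concavity, for any subgradients $p,p'$ of $W$ at $x,x'$,
$$4\varphi_{x,x'}(1/2)\le\sigma(x,x')\le(x'-x)\cdot(p'-p).\tag{1}$$

Let $y=h(x)$, $y'=h(x')$ and $\psi(t):=u(x_t,y_t)-(1-t)u(x,y)-tu(x',y')$. The transition from $x_t$ to $y_t$ is feasible, and it is optimal when $t\in\{0,1\}$. The Bellman equation therefore gives
$$\varphi_{x,x'}(t)\ge\delta\,\varphi_{y,y'}(t)+\psi(t).\tag{2}$$
All three functions are concave and vanish at $0$ and $1$. Comparing their slopes at these points,
$$\sigma(x,x')\ge\delta\,\sigma(h(x),h(x')).\tag{3}$$
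This inequality is strict if $x\ne x'$ and $\sigma(x,x')<\infty$, since $\psi$ is then positive on $(0,1)$.

When $n=1$, let $\mu$ be the measure $W''$. For $x<x'$ we have $\sigma(x,x')=(x'-x)\,\mu((x,x'))$. By the Cauchy–Schwarz inequality, non-overlapping intervals $[a_i,b_i]\subset[a,b]$ satisfy
$$\sum_i\sqrt{\sigma(a_i,b_i)}\le\sqrt{\sigma(a,b)}.\tag{4}$$

Inequalities (3) and (4) suggest treating $\sqrt\sigma$ as a length, which the policy stretches by at most $\delta^{-1/2}$. Our first theorem shows that this is the only restriction.

**Theorem 1 (Rationalizability).** *A continuous map $f:[0,1]\to[0,1]$ is rationalized by a regular model with discount factor $\delta$ if and only if every nondegenerate interval contains uncountably many $y$ with*
$$S_\delta(y):=\sum_{k=0}^\infty\delta^{k/2}\,\#f^{-k}(y)<\infty .$$

For necessity, we measure capital by $\int\sqrt{-V''(x)}\,dx$. In this coordinate the policy function is Lipschitz, even if it is not in the original units. For sufficiency, we use the series itself to build the coordinate.

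We do not characterize the maps rationalized by irregular models. However, for the maps usually met in applications, regularity does not affect the critical discount factor.

**Proposition 1.** *Every one-sector model satisfies $\delta\le e^{-2\kappa(h)}$. Conversely, if $f$ is piecewise monotone or $C^\infty$, it is rationalized by a regular model at every $\delta<e^{-2\kappa(f)}$.*

## 4 The Case of Cycles

Now let the analyst observe a single periodic path of a one-sector model. Its states are $x_1<\dots<x_m$, with $m\geq2$. Its **pattern** is the cyclic permutation $\pi$ defined by $h(x_i)=x_{\pi(i)}$.

### 4.1 The bound for a given pattern

Let $M_\pi$ be the $(m-1)\times(m-1)$ matrix whose $(i,j)$ entry is one if
$$\min\{\pi(i),\pi(i+1)\}\le j<\max\{\pi(i),\pi(i+1)\},$$
and zero otherwise. Row $i$ records the gaps between observations that the image of $[x_i,x_{i+1}]$ must cover. Let $r_\pi\ge1$ be the spectral radius of $M_\pi$.

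**Theorem 2.** *A one-sector model with discount factor $\delta$ and an optimal cycle of pattern $\pi$ exists if and only if $\delta<r_\pi^{-2}$. It can be chosen regular, with $u$ increasing in $x$ and decreasing in $y$.*

### 4.2 The bound for a given period

For odd $q\ge3$, let $\lambda_q$ be the largest real root of $\lambda^q-2\lambda^{q-2}-1$, and set $\lambda_1=1$. The least entropy of a continuous interval map with a cycle of pattern $\pi$ is $\log r_\pi$. The least entropy with a cycle of period $2^kq$ is $2^{-k}\log\lambda_q$ (Block et al., 1980; Alsedà et al., 2000, Chapter 4). Hence the minimum of $r_\pi$ over patterns of that period is $\lambda_q^{1/2^k}$, and Theorem 2 gives the following.

**Corollary 1.** *Let $m=2^kq\ge2$ with $q$ odd. A one-sector model with discount factor $\delta$ and an optimal cycle of least period $m$ exists if and only if*
$$\delta<\lambda_q^{-2/2^k}.$$

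The table compares these thresholds with the bounds implied by $\kappa\le\log(1/\delta)$. Its first threshold is that of Mitra (1996) and Nishimura and Yano (1996).

| Period | 3 | 5 | 7 | 6 | 10 | 12 |
|---|---|---|---|---|---|---|
| Exact threshold | .382 | .437 | .466 | .618 | .661 | .786 |
| From $\kappa\le\log(1/\delta)$ | .618 | .661 | .682 | .786 | .813 | .887 |

### 4.3 Examples of Revealed Impatience

**Example 1 (The Shape of a Cycle).** The four-cycle $x_1\to x_3\to x_2\to x_4\to x_1$ has $r_\pi=1$, so it reveals nothing about $\delta$. Consider instead a boom followed by a crash, $x_1\to x_2\to x_3\to x_4\to x_1$. Here $r_\pi$ solves $r^3=r^2+r+1$, and the cycle reveals that $\delta<0.2956$. This is more impatience than period three requires. $\square$

**Example 2 (Impatience without Cycles).** Let $I_k=[2^{-k-1},2^{-k}]$. Set $f(0)=0$ and $f=1$ on $I_0$. For $k\ge1$, let $f$ map $I_k$ onto $I_{k-1}$ in three full linear branches, going up, down and up. Every path is nondecreasing and eventually constant, so entropy is zero. Yet $\#f^{-k}(y)=3^k$ for all $y$ outside a countable set. By Theorem 1, a regular model rationalizes $f$ if and only if $\delta<1/9$. $\square$

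## 5 General Bounds on Entropy

We now allow any number of capital goods. An **interior invariant set** is a nonempty compact $K\subset\operatorname{int}X$ with $h(K)\subset K$. Interiority keeps shadow prices bounded.

**Theorem 3.** *In any model with $n$ capital goods, every interior invariant set $K$ with $\dim K=d$ satisfies*
$$\kappa(h|_K)\le\frac{nd}{n+d}\,\log\frac1\delta .$$

**Theorem 4.** *Let $n\ge1$, $d\in(0,n]$, $\delta\in(0,1)$ and $0<\kappa_0<\frac{nd}{n+d}\log\frac1\delta$. Some model with $n$ capital goods and discount factor $\delta$ has an interior invariant set $K$ with $\dim K\le d$ and $\kappa(h|_K)>\kappa_0$.*

The constant reflects two constraints. Among $N$ initial conditions, neighboring stocks are about $N^{-1/d}$ apart. Their prices must fit in a bounded subset of $\mathbb R^n$, which suggests a spacing of $N^{-1/n}$. The Montrucchio–Sorger bound uses only the first constraint.

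This reasoning is not a proof, because with several goods, neighbors in stocks need not be neighbors in prices. The proof covers $K$ by ellipsoids on which $\sigma$ is small, at many scales at once. Passing to a finer scale reveals information about the state. A volume argument in price space limits how much of it can lie along the short axes of an ellipsoid, and the remainder adds to the dimension of $K$. We assign the information to the shortest axes first and then average over scales.

## Appendix: Proofs

For a differentiable convex function $F$, write $B_F(a,x):=F(x)-F(a)-\nabla F(a)\cdot(x-a)$. Every model that we construct comes from the following variant of the construction in Mitra and Sorger (1999a).

**Lemma 1.** *Let $X$ be a compact interval, $g:X\to X$ continuous, and $W,G$ strictly convex and $C^1$ on $X$. Suppose that*
$$B_W(a,x)\ge\delta B_W(g(a),g(x))+B_G(a,x)\quad\text{for all }a,x\in X.\tag{5}$$
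*Then $g$ is the policy function of a model with discount factor $\delta$ and $\Omega=X\times X$. In this model $V+W$ is linear, $u(x,y)+G(x)$ is concave, and $u$ is increasing in $x$ and decreasing in $y$.*

*Proof.* Define
$$u(x,y):=-W(x)+\delta W(y)+\min_{a\in X}\{B_W(a,x)-\delta B_W(g(a),y)-B_G(a,x)\}.$$
Then $u(x,y)+G(x)$ is a minimum of affine functions with bounded slopes. So $u$ is Lipschitz and satisfies Concavity. Taking $a=x$ gives
$$u(x,y)-\delta W(y)\le-W(x)-\delta B_W(g(x),y).$$
By (5), equality holds at $y=g(x)$. Thus $-W$ solves the Bellman equation, with unique maximizer $g(x)$. Adding $c(x-\delta y)$ to $u$ adds $cx$ to $V$ and leaves the policy unchanged. For large $c$, it makes $u$ monotone. $\blacksquare$

In particular, an $L$-Lipschitz map with $\delta L^2<1$ is the policy function of a regular model: take $W(x)=x^2/2$ and $G=(1-\delta L^2)W$.

### Proof of Theorem 1

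We use the standard fact that the number of preimages of $y$ in an interval, under a continuous real function, is a Borel function of $y$.

**Step 1. A coordinate for a regular model.** The series condition is invariant under conjugacy, so for necessity we may take $X=[0,1]$ and $f=h$. Since $u+G$ is concave, $\psi(t)\ge(1-t)G(x)+tG(x')-G(x_t)$. So (2) gives, for $0<x<x'<1$,
$$\delta\,\sigma(h(x),h(x'))\le(x'-x)\Big[\mu((x,x'))-\int_x^{x'}G''\Big].\tag{6}$$
Let $\rho$ be the density of the absolutely continuous part of $\mu$. By (6), $\rho\ge G''$ almost everywhere. The set $\{G''>0\}$ has positive measure in every interval, because $G'$ is Lipschitz and strictly increasing.

Define $Z(x):=\int_0^x\sqrt\rho$. By Cauchy–Schwarz, $\int_x^{x'}\sqrt\rho\le\sqrt{\sigma(x,x')}$. If $V$ has Hölder exponent $\gamma$, concavity bounds its slopes near $0$ by $O(x^{\gamma-1})$, so $\sigma(x,2x)=O(x^\gamma)$. Summing over dyadic intervals, and arguing likewise near $1$, gives $Z(1)<\infty$. Thus $Z$ is absolutely continuous and strictly increasing.

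**Step 2. Necessity.** Let $Y:=Z\circ h$. Then $\delta|Y(x')-Y(x)|^2$ is at most the right side of (6). By Cauchy–Schwarz, $Y$ is absolutely continuous on compact subintervals of $(0,1)$. Differentiating gives, almost everywhere,
$$\sqrt\delta\,|Y'|\le\sqrt\rho-w,\qquad w:=\sqrt\rho-\sqrt{\rho-G''}.$$
Put $N_k(y):=\delta^{k/2}\#h^{-k}(y)$, so that $N_{k+1}(y)=\sqrt\delta\sum_{h(x)=y}N_k(x)$. The area formula for $Y$, with the substitution $z=Z(y)$, yields
$$\int N_{k+1}\sqrt\rho=\sqrt\delta\int N_k|Y'|\le\int N_k\sqrt\rho-\int N_kw .$$
All terms are finite by induction, since $\int N_0\sqrt\rho=Z(1)$. Telescoping gives $\int S_\delta w\le Z(1)$. Hence $S_\delta$ is finite almost everywhere on $\{G''>0\}$, which proves necessity.

**Step 3. Sufficiency.** Enumerate the nondegenerate rational intervals as $J_1,J_2,\dots$. For each $i$, there is $c_i\ge1$ such that the Borel set $J_i\cap\{S_\delta\le c_i\}$ is uncountable. This set contains a Cantor set, and so carries an atomless probability measure $\nu_i$. Then $\nu:=\sum_i2^{-i}\nu_i/c_i$ is atomless, has full support, and satisfies $\int S_\delta\,d\nu\le1$. For intervals $I$, define
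$$\ell(I):=\sum_{k\ge0}\delta^{k/2}\int\#\big(f^{-k}(y)\cap I\big)\,d\nu(y).$$
This function is finite and additive, vanishes on points, and dominates $\nu$. So $Z(x):=\ell([0,x])$ is strictly increasing, and it is continuous by dominated convergence.

Let $I=[x,x']$, and let $I'$ be the interval with endpoints $f(x)$ and $f(x')$. Every point of $I'$ has a preimage in $I$. Therefore $\#(f^{-k-1}(y)\cap I)\ge\#(f^{-k}(y)\cap I')$, and
$$\ell(I)\ge\nu(I)+\sqrt\delta\,\ell(I').\tag{7}$$

On $X=[0,Z(1)]$, set $g:=Z\circ f\circ Z^{-1}$, $W(z):=z^2/2$ and $G'(z):=\frac12\nu([0,Z^{-1}(z)])$. Then $G'$ is strictly increasing and Lipschitz. Given $a,z\in X$, let $t=|z-a|$ and $s=2|G'(z)-G'(a)|\le t$. By (7), $\sqrt\delta\,|g(z)-g(a)|\le t-s$. Hence
$$B_W(a,z)-\delta B_W(g(a),g(z))\ge\tfrac12\big(t^2-(t-s)^2\big)\ge\tfrac12ts\ge B_G(a,z).$$
Lemma 1 now provides a regular model with policy function $g$. $\blacksquare$

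### Proof of Proposition 1

Suppose $\kappa(h)>0$. We use Misiurewicz's horseshoe theorem (Alsedà et al., 2000, Chapter 4). It provides pairs $(k,s)$, with $k\to\infty$ and $k^{-1}\log s\to\kappa(h)$, and for each pair $s$ non-overlapping nondegenerate closed intervals, each of whose images under $h^k$ contains them all.

Discard the two outer intervals, and let $[a,b]$ be the convex hull of the others. It lies in the interior of $X$, so $0<\sigma(a,b)<\infty$. Each remaining interval contains two points that $h^k$ maps to $a$ and $b$. By (3) and (4),
$$\sqrt{\sigma(a,b)}\ge(s-2)\,\delta^{k/2}\sqrt{\sigma(a,b)}.$$
Letting $k\to\infty$ gives $\delta\le e^{-2\kappa(h)}$.

For the converse, a piecewise monotone or $C^\infty$ map $f$ is conjugate, by an increasing homeomorphism, to an $L$-Lipschitz map for every $L>e^{\kappa(f)}$ (Bobok and Roth, 2019, Section 3). Choose $L$ with $\delta L^2<1$ and apply Lemma 1. $\blacksquare$

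### Proof of Theorem 2

**Step 1. Necessity.** If $m=2$, then $r_\pi=1$ and there is nothing to prove. Let $m\ge3$. We first check that $V$ has finite one-sided slopes along the cycle. This holds at interior points, and in particular at $x_2$. If it holds at $x_i$, take $k\ne i$. Then $\varphi'_{x_i,x_k}(0^+)$ is finite, so $\varphi'_{h(x_i),h(x_k)}(0^+)$ is finite by (2). Since $h(x_k)\neq h(x_i)$, the slope at $h(x_i)$ is finite even if that point is an endpoint of $X$. Going around the cycle proves the claim.

The numbers $s_i:=\sqrt{\sigma(x_i,x_{i+1})}$ are therefore positive and finite. By (4) and the strict form of (3),
$$s_i>\sqrt{\delta\,\sigma(x_{\pi(i)},x_{\pi(i+1)})}\ge\sqrt\delta\,(M_\pi s)_i .$$
Thus $r_\pi\le\max_i(M_\pi s)_i/s_i<\delta^{-1/2}$.

**Step 2. Sufficiency.** If $\sqrt\delta\,r_\pi<1$, the vector $s:=\sum_{k\ge0}\delta^{k/2}M_\pi^k\mathbf 1$ is finite and satisfies $s=\mathbf 1+\sqrt\delta M_\pi s$. Choose points with $x_{i+1}-x_i=s_i$. Let $g(x_i)=x_{\pi(i)}$, and interpolate linearly. On the $i$-th gap, the absolute slope of $g$ is $(M_\pi s)_i/s_i<\delta^{-1/2}$. Lemma 1 completes the proof. $\blacksquare$

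### Proof of Theorem 3

Assume $\kappa(h|_K)>0$. Fix $0<\beta<\kappa(h|_K)$ and let $\alpha:=\beta/\log(1/\delta)$. It suffices to prove that $\alpha\le nd/(n+d)$.

**Step 1. A measure on $K$.** By (1) and compactness, for each $r>0$ the function $\sigma$ is bounded away from zero on pairs in $K$ at distance at least $r$. So by (3), there is $c_r>0$ such that any pair in $K$ with $\sigma\le c_r\delta^T$ stays within distance $r$ for $T$ periods. Since (1) also gives $\sigma(x,x')=O(|x-x'|)$ on $K$, the entropy $\kappa(h|_K)$ is finite.

By the variational principle, $K$ carries an ergodic measure $\nu_0$ with entropy above $\beta$. Let $U_T(x,r)$ be the set of points whose paths stay within $r$ of the path from $x$ for $T$ periods. The theorem of Brin and Katok (1983) states that, for $\nu_0$-almost every $x$,
$$\lim_{r\to0}\liminf_{T\to\infty}-\tfrac1T\log\nu_0(U_T(x,r))$$
equals the entropy of $\nu_0$. Hence there are $r$ and $C$ such that $\nu_0(U_T(x,r))\le Ce^{-\beta T}$ for all $T$ and all $x$ in a set of positive measure. Let $\nu$ be $\nu_0$ conditioned on that set. Then, for Borel $E\subset K$,
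$$\sigma\le\varepsilon\text{ on }E\times E\quad\Longrightarrow\quad\nu(E)\le C'\varepsilon^\alpha.\tag{8}$$

**Step 2. Smoothing the value function.** Rescale units so that the closed unit neighborhood $K^+$ of $K$ lies in $\operatorname{int}X$. Let $P$ be a closed ball containing all subgradients of $W$ on $K^+$, and let $W^*(p):=\max_{x\in X}\{x\cdot p-W(x)\}$.

Fix an integer $J$, and let $\tau$ be a large parameter. Constants below may depend on $J$, but not on $\tau$ or on the points involved. For $j=0,\dots,J$ and $x\in\mathbb R^n$, define
$$F_j(x):=\frac{|x|^2}2+\log\int_P\exp\Big(e^{j\tau}\big[x\cdot p-W^*(p)\big]\Big)\,dp .$$
For $x\in K^+$, the bracket is uniformly Lipschitz in $p$, and its maximum over $P$ is $W(x)$. Bounding the integral above by its maximal integrand, and below by the part within $e^{-j\tau}$ of a maximizer, gives
$$F_j=e^{j\tau}W+O(\tau)\quad\text{on }K^+.\tag{9}$$

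In a direction $v$, the second and third derivatives of the logarithmic term are the variance and third central moment of $e^{j\tau}v\cdot p$ under a log-concave law. A centered log-concave variable $Y$ satisfies $|\mathbb EY^3|\le2(\mathbb EY^2)^{3/2}$ (Bubeck and Eldan, 2019). So $F_j$ is self-concordant: $|D^3F_j[v,v,v]|\le2(D^2F_j[v,v])^{3/2}$.

Write $\|v\|_{j,x}^2:=D^2F_j(x)[v,v]$. Two standard properties of self-concordant functions (Nesterov, 2004, Theorems 4.1.6 and 4.1.7) are that, with $s=\|y-x\|_{j,x}$,
$$(1-s)\|v\|_{j,x}\le\|v\|_{j,y}\le\frac{\|v\|_{j,x}}{1-s}\quad\text{if }s<1,\tag{10}$$
$$B_{F_j}(x,y)\ge s-\log(1+s).\tag{11}$$

Let $E_j(x,s):=\{y:\|y-x\|_{j,x}\le s\}$, and take $x\in K$. Since $D^2F_j\succeq I$, we have $E_j(x,\frac12)\subset K^+$. On this ellipsoid, (10) gives $0\le B_{F_j}(x,\cdot)\le\frac12$. By (9), the functions $W$, $F_{j+1}$ and $F_{j-1}$ are therefore within $O(\tau e^{-j\tau})$, $O(\tau e^\tau)$ and $O(\tau)$ of affine functions there. This has three consequences, whenever the indices lie in $\{0,\dots,J\}$.

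- **(a)** On pairs in $E_j(x,\frac14)$, we have $\sigma=O(\tau e^{-j\tau})$.
- **(b)** On $E_j(x,\frac14)$, the gradient of $F_{j+1}$ varies by $O(\tau e^\tau)$ in the norm dual to $\|\cdot\|_{j,x}$.
- **(c)** $\|\cdot\|_{j-1,x}\le O(\tau)\|\cdot\|_{j,x}$ and $\|\cdot\|_{j+1,x}\le O(\tau e^\tau)\|\cdot\|_{j,x}$.

Indeed, if a convex function is within $\eta$ of an affine function on a ball of radius $\frac12$, its subgradients on the concentric ball of radius $\frac14$ are within $8\eta$ of the affine slope, in the dual norm. This gives (b) and, with (1), also (a). For (c), take $\|v\|_{j,x}=\frac12$ and $k=j\pm1$. The second difference $F_k(x+v)+F_k(x-v)-2F_k(x)$ is at most four times the error of the affine approximation. By (11), it is at least $\|v\|_{k,x}-2$.

**Step 3. Cells at each scale.** List the square roots of the eigenvalues of $D^2F_j(x)$ in increasing order. They lie in $[1,O(e^{J\tau})]$. Rounding their logarithms to integers, for all $j$, divides $K$ into $\tau^{O(1)}$ Borel classes. Choose a class $K'$ with $\nu(K')\ge\tau^{-O(1)}$.

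Along a suitable sequence $\tau\to\infty$, the $i$-th square root at level $j$ equals $e^{\tau A_{ij}+o(\tau)}$ uniformly on $K'$, for fixed numbers $A_{1j}\le\dots\le A_{nj}$. We have $A_{i0}=0$. By (c) and the Courant–Fischer theorem,
$$b_{ij}:=1-(A_{ij}-A_{i,j-1})\in[0,1].$$

For each $j$, take a maximal set of centers $z\in K'$ whose ellipsoids $E_j(z,\frac1{100})$ are pairwise disjoint. By a volume bound this set is finite, and it has size $O(1)$ when $j=0$. By maximality and (10), each $x\in K'$ lies in $E_j(z,\frac1{40})$ for some center $z$. Let $\xi_j(x)$ be the first such center.

For fixed $R\ge0$, partition $\mathbb R^n$ into cubes of diameter $e^{-R\tau}$, and let $\zeta_R(x)$ be the cube containing $x$.

**Step 4. Counting cells in price space.** We claim that, given $\xi_{j-1}$ and $\zeta_R$, the number of possible values of $\xi_j$ is at most
$$\exp\Big(\tau\sum_{i:\,A_{i,j-1}+1>R}b_{ij}+o(\tau)\Big).\tag{12}$$

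Fix $\xi_{j-1}=z$ and a cube. For each possible value $z'$ of $\xi_j$, choose a point $x_{z'}\in K'$ realizing these three values. Define $\Phi(y):=F_j(y)+\frac12e^{2R\tau}|y|^2$ and
$$\Delta_{z'}:=\big\{x_{z'}+v:\ D^2\Phi(x_{z'})[v,v]\le\tau^{-4}\big\}.$$
For large $\tau$, (c) and (10) give $\Delta_{z'}\subset E_{j-1}(z,\frac14)\cap E_j(z',\frac1{20})$. Also, $\Delta_{z'}$ lies within distance $e^{-R\tau}$ of the cube.

These sets have bounded overlap. If $y\in\Delta_{z'}$, then by (10) the ellipsoid $E_j(z',\frac1{100})$ lies in $E_j(y,1)$ and contains a $\|\cdot\|_{j,y}$-ball of radius $\frac1{200}$. Those ellipsoids are disjoint, so $y$ belongs to at most $200^n$ of the sets $\Delta_{z'}$. Since $\nabla\Phi$ is injective, their images under $\nabla\Phi$ obey the same bound.

By (10), each image has volume
$$\int_{\Delta_{z'}}\det D^2\Phi\ \ge\ c\,\tau^{-2n}\sqrt{\det D^2\Phi(x_{z'})}=\exp\Big(\tau\sum_i\max\{A_{ij},R\}+o(\tau)\Big).$$
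On the union of the $\Delta_{z'}$, the variation of $\nabla F_j$ is controlled by (b), and the gradient of the quadratic term varies by $O(e^{R\tau})$. So all the images lie in one box, aligned with the eigenvectors of $D^2F_{j-1}(z)$, with sides $\exp(\tau\max\{A_{i,j-1}+1,R\}+o(\tau))$.

The difference $\max\{A_{i,j-1}+1,R\}-\max\{A_{ij},R\}$ is at most $b_{ij}$, and it is zero if $R\ge A_{i,j-1}+1$. Dividing the volumes proves (12).

**Step 5. Entropy inequalities.** Draw $x$ from $\nu$ conditioned on $K'$, and let $H$ denote Shannon entropy. Passing to a subsequence, define
$$e_j:=\lim\tau^{-1}H(\xi_j\mid\xi_0,\dots,\xi_{j-1}),\qquad j=1,\dots,J.$$
Since $\zeta_0$ takes $O(1)$ values, (12) with $R=0$ gives $e_j\le\sum_ib_{ij}\le n$. By (a) and (8), each value of $\xi_j$ has probability at most $e^{-\alpha j\tau+o(\tau)}$. As $H(\xi_0)=O(1)$, the chain rule gives
$$e_1+\dots+e_j\ge\alpha j.\tag{13}$$
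In particular, $\alpha\le n$.

The definition of box dimension gives $H(\zeta_R)\le dR\tau+o(\tau)$. The chain rule for mutual information gives
$$H(\zeta_R)\ge\sum_{j=1}^J\Big[H(\xi_j\mid\xi_0,\dots,\xi_{j-1})-H(\xi_j\mid\xi_0,\dots,\xi_{j-1},\zeta_R)\Big].$$
Each bracket is nonnegative, and its second entropy is at most the logarithm of (12). So, for every $R\ge0$,
$$\sum_{j=1}^J\Big[e_j-\sum_{i:\,A_{i,j-1}+1>R}b_{ij}\Big]_+\le dR.\tag{14}$$

**Step 6. Averaging over scales.** Divide $e_j$ among the axes, filling the shortest axis ($i=n$) first:
$$e_{ij}:=\min\Big\{b_{ij},\Big[e_j-\sum_{l>i}b_{lj}\Big]_+\Big\}.$$
Then $\sum_{i\le k}e_{ij}=[e_j-\sum_{i>k}b_{ij}]_+$ for $k=0,\dots,n$. Since $A_{i,j-1}$ is nondecreasing in $i$, the left side of (14) equals $\sum_{i,j}e_{ij}\mathbf 1[A_{i,j-1}+1\le R]$.

Set $a_{ij}:=j-\sum_{l<j}e_{il}\in[1,j]$. Because $A_{i,j-1}+1=j-\sum_{l<j}b_{il}\le a_{ij}$, we obtain
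$$\sum_{i,j}e_{ij}\,\mathbf 1[a_{ij}\le R]\le d\min\{R,J\}.$$
Here we used that the left side is constant for $R\ge J$. Integrating against $R^{-2}dR$ over $[1,\infty)$,
$$\sum_{i,j}\frac{e_{ij}}{a_{ij}}\le d(1+\log J).$$
Next, $a_{i,j+1}-a_{ij}=1-e_{ij}\in[0,1]$. So for each $i$,
$$\sum_{j=1}^J\frac{1-e_{ij}}{a_{ij}}\le\int_1^{J+1}\frac{dt}{\max\{1,t-1\}}=1+\log J.$$
Adding these bounds gives $\sum_{i,j}1/a_{ij}\le(n+d)(1+\log J)$.

By (13), $\sum_ia_{ij}\le(n-\alpha)j+\alpha$. The inequality between arithmetic and harmonic means now yields
$$\sum_{j=1}^J\frac{n^2}{(n-\alpha)j+\alpha}\le(n+d)(1+\log J).$$
This holds for every $J$. Letting $J\to\infty$ shows that $\alpha<n$ and $n^2/(n-\alpha)\le n+d$. Equivalently, $\alpha\le nd/(n+d)$. $\blacksquare$

### Proof of Theorem 4

Lowering $d$ slightly if necessary, assume $\theta:=d/n<1$. Choose $\lambda$ with
$$\frac{\kappa_0}n<\log\lambda<\frac\theta{1+\theta}\log\frac1\delta,$$
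and put $L:=\lambda^{1/\theta}$. Then $L>\lambda>1$ and $\delta L\lambda<1$.

**Step 1. The dynamics of prices.** We use two facts about interval maps (Alsedà et al., 2000, Chapter 4). A piecewise linear map with slopes $\pm\lambda$ has entropy $\log\lambda$, and entropy is lower semicontinuous in the uniform norm.

Take such a map of $[0,1]$ into itself. Cut off each peak and trough, making the map constant on a small open interval around each turning point. If these intervals are small enough, the resulting $\lambda$-Lipschitz map $T$ has entropy above $\kappa_0/n$.

Let $\Lambda\subset[0,1]$ be the compact invariant set of points whose paths avoid these open intervals. It has empty interior, because $T$ multiplies the length of any interval in $\Lambda$ by $\lambda$. An ergodic measure not carried by $\Lambda$ gives mass to a flat piece. It then has an atom, so it is periodic and has zero entropy. By the variational principle, $\kappa(T|_\Lambda)>\kappa_0/n$. Extend $T$ continuously to $[-1,2]$ by constants.

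**Step 2. The dynamics of stocks.** Fix $m\geq1$ with $\lambda^{m+1}>L$, and define
$$\omega(p):=\sum_{j\ge0}L^{-j}\,|(T^j)'(p)|\,\operatorname{dist}(T^jp,\Lambda)^m,\qquad Z(p):=\int_{-1}^p\omega .$$
The series is bounded because $\lambda<L$. Its first term is positive on a dense open set, so $Z$ is strictly increasing. The chain rule gives $\omega(Tp)|T'(p)|\le L\omega(p)$ almost everywhere. Thus $g:=Z\circ T\circ Z^{-1}$ is $L$-Lipschitz on $X:=Z([-1,2])$.

If an interval of length $\lambda^{-k}$ meets $\Lambda$, its $j$-th image lies within distance $\lambda^{j-k}$ of $\Lambda$. Its image under $Z$ therefore has length at most
$$\sum_{j\ge0}L^{-j}\lambda^{j-k}\min\{3,\lambda^{j-k}\}^m=O(L^{-k}),$$
where we used $\lambda<L<\lambda^{m+1}$. Since $O(\lambda^k)$ such intervals cover $\Lambda$, we have $\dim Z(\Lambda)\le\log\lambda/\log L=\theta$.

**Step 3. Constructing the model.** Define $W$ by $W':=Z^{-1}$. Then $W'\circ g=T\circ W'$, so $|W'(g(t))-W'(g(a))|\le\lambda|W'(t)-W'(a)|$. It follows that
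$$B_W(g(a),g(x))=\int_a^x\big[W'(g(t))-W'(g(a))\big]g'(t)\,dt\le L\lambda\,B_W(a,x).$$
Lemma 1, with $G=(1-\delta L\lambda)W$, gives a one-sector model with some return function $u$ and policy function $g$.

Finally, take the state space $X^n$, with all transitions feasible and return $\sum_iu(x_i,y_i)$. This model satisfies Convexity and Concavity, and its policy function applies $g$ to each coordinate. The interior invariant set $K=Z(\Lambda)^n$ has dimension at most $n\theta=d$ and entropy $n\,\kappa(T|_\Lambda)>\kappa_0$. $\blacksquare$
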